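# One summation identity proves the von Neumann type inequality for an annulus

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tsikalas identified the norm that a natural class of operators induces on $H^\infty$ of an annulus as a multiplier norm. He also showed that it is at most $\sqrt2$ times the supremum norm, and that $\sqrt2$ is optimal. We give a short, self-contained proof of the whole theorem. Both halves of the norm equality come from one identity for sequences of numbers.

## 1. The theorem

Fix $0<r<1$ and let $A_r=\{r<|z|<1\}$. Let $\mathcal F_r$ be the class of bounded operators $T$ on complex Hilbert spaces such that

$$\sigma(T)\subset A_r,\qquad TT^*+r^2T^{-1}(T^{-1})^*\le (1+r^2)I .$$

Put

$$w_n=1\quad(n\ge0),\qquad w_n=r^{2|n|}\quad(n<0).$$

Let $\mathscr H=\mathscr H^2(A_r)$ be the Hilbert space of holomorphic functions $f=\sum_{n\in\mathbb Z}a_nz^n$ on $A_r$ with

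$$\|f\|^2=\sum_{n\in\mathbb Z}\frac{|a_n|^2}{w_n}=\sum_{n\ge0}|a_n|^2+\sum_{n<0}r^{2n}|a_n|^2<\infty .$$

For $\lambda\in A_r$ we have $f(\lambda)=\langle f,k_\lambda\rangle$, where

$$k_\lambda(z)=\sum_{n\in\mathbb Z}w_n(z\bar\lambda)^n=\frac{1-r^2}{(1-z\bar\lambda)\bigl(1-r^2/(z\bar\lambda)\bigr)} .$$

Write $M_\phi f=\phi f$, so that $\|M_\phi\|$ is the multiplier norm of $\phi$ on $\mathscr H$.

**Theorem** (Tsikalas [T, Theorem 1.1]). *For every $\phi\in H^\infty(A_r)$,*

$$\sup_{T\in\mathcal F_r}\|\phi(T)\|=\|M_\phi\|\le\sqrt2\,\|\phi\|_\infty ,$$

*and the constant $\sqrt2$ is best possible.*

## 2. Earlier proofs and what is new

**Earlier proofs.** The only proof of the full statement that I know in the literature is Tsikalas's. For $\|\phi(T)\|\le\|M_\phi\|$, he factors a positive holomorphic kernel by the holomorphic form of Moore's theorem and applies the hereditary functional calculus. For the reverse inequality, he uses three lemmas, rescaled spaces and operator classes on smaller annuli, and Montel's theorem for a sequence of kernels. The constant $\sqrt2$ comes from a comparison with the Hardy space of the annulus.

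Bello and Yakubovich [BY, Theorem 4.2] obtained the bound $\sqrt2$ by another route. They allow matrix-valued functions and spectrum on the boundary. They lift the operator to the sum of a vector-valued shift and a subnormal operator, and then use duality and a similarity with a Hardy space model.

Later work builds on these two papers. McCullough and Pascoe [MP] take the lifting theorem of [BY] as an input. Putinar and Tsikalas [PT] use the space $\mathscr H$ to obtain the sharp complete bound $2$ for a larger class of operators. Their general inequality has an extra factor $\sqrt2$, so it does not give the theorem above.

**What is new.** The contribution is the proof. I show that both halves of the equality follow from identity (2) below, applied to two sequences.

- For $u_n=\|T^{*n}x\|^2$, the terms on the *left* of (2) are nonnegative. This gives $\|\phi(T)\|\le\|M_\phi\|$.
- For $u_n=|\langle z^n,x\rangle|^2$, the *right* side of (2) is nonnegative. This supplies enough matrices in $\mathcal F_r$ to give the reverse inequality.

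Compared with [T], there is no hereditary calculus, kernel factorization, auxiliary annulus or normal family argument. Compared with [BY], there is no lifting theorem, vector-valued model space or similarity. Section 4 shows that their form of the $\sqrt2$ bound also follows in a few lines.

**Credit for the ingredients.** Step 1 below is Tsikalas's estimate, with his test functions, written without the Hardy space. Step 2 is the scalar core of the classical model construction (see [AEM]). The telescoping sum used there appears, with boundary terms, in [BY, Section 2]. Norms of functionals $f\mapsto\langle f(T)y,x\rangle$ are also used in [PT], following OpenAI's proof of the complete Crouzeix inequality. In Step 3, formula (4) for the shift is known from [T] and [BY], and restriction to finitely many kernel functions is a standard device [AMY, Example 1.9]. No result of these papers is assumed.

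## 3. The proof

Besides elementary Hilbert space theory, we use the spectral radius formula and the Riesz–Dunford calculus in its Laurent series form. If $\sigma(T)\subset A_r$ and $f=\sum a_nz^n$ is holomorphic on $A_r$, then $f(T)=\sum a_nT^n$ converges in norm, and $f\mapsto f(T)$ is multiplicative. Unless indicated otherwise, sums over $n$ run over $\mathbb Z$.

The functions $\sqrt{w_n}\,z^n$ form an orthonormal basis of $\mathscr H$. Hence every bounded linear functional $\ell$ on $\mathscr H$ satisfies

$$\|\ell\|^2=\sum_n w_n|\ell(z^n)|^2. \tag{1}$$

**Lemma.** *If $u_n\ge0$ and $\sum_n w_nu_n<\infty$, then*

$$\sum_n w_n\bigl((1+r^2)u_n-u_{n+1}-r^2u_{n-1}\bigr)=(1-r^2)\,u_0 . \tag{2}$$

*Proof.* Since $w_{n\pm1}\le r^{-2}w_n$, the three sums on the left converge separately. After shifting indices, the coefficient of $u_n$ is $(1+r^2)w_n-w_{n-1}-r^2w_{n+1}$. The triple $(w_{n-1},w_n,w_{n+1})$ is $(1,1,1)$ for $n>0$, is $w_n\cdot(r^2,1,r^{-2})$ for $n<0$, and is $(r^2,1,1)$ for $n=0$. The coefficient is therefore $0$, $0$ and $1-r^2$, respectively. ∎

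### Step 1. $\|M_\phi\|\le\sqrt2\,\|\phi\|_\infty$, and $\sqrt2$ is best possible

Let $f=\sum a_nz^n\in\mathscr H$ and $\phi f=\sum b_nz^n$. For $r<\rho<1$ we have $\rho^{2n}\le1/w_n$, so Parseval's identity on the circle $|z|=\rho$ gives

$$\sum_n|b_n|^2\rho^{2n}\le\|\phi\|_\infty^2\sum_n|a_n|^2\rho^{2n}\le\|\phi\|_\infty^2\|f\|^2 .$$

On the left, keep only the terms with $n\ge0$ and let $\rho\uparrow1$. Then keep only those with $n<0$ and let $\rho\downarrow r$. Adding the two resulting inequalities gives $\|\phi f\|^2\le2\|\phi\|_\infty^2\|f\|^2$.

For $m\ge1$ let $\phi_m=z^m+(r/z)^m$. Since $\|1\|=1$, we have $\|M_{\phi_m}\|\ge\|\phi_m\|=\sqrt2$. Since $s+t\le1+st$ for $s,t\in[0,1]$, we have $\|\phi_m\|_\infty\le1+r^m$. Letting $m\to\infty$ shows that no smaller constant works.

### Step 2. $\|\phi(T)\|\le\|M_\phi\|$ for every $T\in\mathcal F_r$

Let $T$ act on $H$, let $(h_j)$ be an orthonormal basis of $H$, and put

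$$D=\bigl((1+r^2)I-TT^*-r^2T^{-1}(T^{-1})^*\bigr)^{1/2}.$$

Both $T$ and $rT^{-1}$ have spectral radius less than $1$, so $\sum_n w_n\|T^n\|^2<\infty$. By the Cauchy–Schwarz inequality, the linear functionals

$$\ell_{j,x}(f)=\langle f(T)Dh_j,\,x\rangle\qquad(x\in H)$$

are therefore bounded on $\mathscr H$.

Take $u_n=\|T^{*n}x\|^2$. Then $\sum_n w_nu_n<\infty$, and the bracket in (2) equals $\|DT^{*n}x\|^2$. Using (1), Parseval's identity in $H$, and (2), in that order, we get

$$\sum_j\|\ell_{j,x}\|^2=\sum_n w_n\sum_j|\langle h_j,DT^{*n}x\rangle|^2=\sum_n w_n\|DT^{*n}x\|^2=(1-r^2)\|x\|^2 . \tag{3}$$

Let $y=\phi(T)^*x$. Then $\ell_{j,y}(f)=\langle\phi(T)f(T)Dh_j,x\rangle=\ell_{j,x}(\phi f)$, so

$$\|\ell_{j,y}\|\le\|M_\phi\|\,\|\ell_{j,x}\| .$$

Square, sum over $j$, and apply (3) to both $y$ and $x$. The result is $\|\phi(T)^*x\|\le\|M_\phi\|\,\|x\|$.

### Step 3. $\|M_\phi\|\le\sup_{T\in\mathcal F_r}\|\phi(T)\|$

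For $x\in\mathscr H$ take $u_n=|\langle z^n,x\rangle|^2$. By (1), the sums $\sum w_nu_n$, $\sum w_nu_{n+1}$ and $\sum w_nu_{n-1}$ equal $\|x\|^2$, $\|M_z^*x\|^2$ and $\|M_{1/z}^*x\|^2$. So (2) reads

$$(1+r^2)\|x\|^2-\|M_z^*x\|^2-r^2\|M_{1/z}^*x\|^2=(1-r^2)u_0\ge0 . \tag{4}$$

Let $E$ be the span of finitely many kernel functions $k_\lambda$. The reproducing property gives $M_\psi^*k_\lambda=\overline{\psi(\lambda)}\,k_\lambda$ for every $\psi\in H^\infty(A_r)$. We may thus define an operator $T$ on $E$ by $T^*=M_z^*|_E$.

The chosen $k_\lambda$ span $E$ and satisfy $T^*k_\lambda=\bar\lambda k_\lambda$. Hence $\sigma(T)\subset A_r$, and the Laurent series of $\psi$ gives $\psi(T)^*k_\lambda=\overline{\psi(\lambda)}\,k_\lambda$. That is,

$$\psi(T)^*=M_\psi^*|_E\qquad(\psi\in H^\infty(A_r)). \tag{5}$$

Taking $\psi=z$ and $\psi=1/z$, we see from (4) that $T\in\mathcal F_r$. Taking $\psi=\phi$, we get

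$$\|M_\phi^*x\|=\|\phi(T)^*x\|\le\Bigl(\sup_{R\in\mathcal F_r}\|\phi(R)\|\Bigr)\|x\|\qquad(x\in E).$$

The union of the spaces $E$ is a dense subspace of $\mathscr H$, because a function orthogonal to every $k_\lambda$ vanishes identically. This proves Step 3, and with it the theorem. ∎

## 4. Complements

These remarks are not needed for the proof.

**A fixed Hilbert space.** Step 3 shows that the supremum may be taken over diagonalizable matrices in $\mathcal F_r$. It may equally be taken over the members of $\mathcal F_r$ on any one infinite-dimensional Hilbert space. Indeed, replace the matrix $T$ by $T\oplus\sqrt r\,I$, which lies in $\mathcal F_r$ because $2r\le1+r^2$.

**Matrix-valued functions.** The theorem holds, with the same proof, for bounded holomorphic $d\times d$ matrix functions $\Phi=[\phi_{ik}]$, where $\Phi(T)=[\phi_{ik}(T)]$. Step 1 is unchanged for $f\in\mathscr H^d$. In Step 2, for $x\in H^d$ and $f\in\mathscr H^d$, put $\ell_{j,x}(f)=\sum_i\ell_{j,x_i}(f_i)$. Then (3) still holds, and $\ell_{j,\Phi(T)^*x}(f)=\ell_{j,x}(\Phi f)$. In Step 3, (5) gives $\Phi(T)^*=M_\Phi^*|_{E^d}$.

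**Spectrum on the boundary.** We recover the bound of [BY]. Suppose only that $T$ is invertible and $TT^*+r^2T^{-1}(T^{-1})^*\le(1+r^2)I$. (The class in [BY] consists of the adjoints of these operators, which makes no difference to the bound.)

A point $\lambda\in\sigma(T^*)$ of largest or smallest modulus lies on the boundary of the spectrum, so it is an approximate eigenvalue of $T^*$. Testing the hypothesis on approximate eigenvectors gives $|\lambda|^2+r^2/|\lambda|^2\le1+r^2$. Thus $r\le|\lambda|\le1$, and $\sigma(T)\subset\overline{A_r}$.

For $0<t<1$ we have $t^2(1+r^2)\le1+t^4r^2$, so $tT\in\mathcal F_{t^2r}$. Let $\Phi$ be a matrix function holomorphic near $\overline{A_r}$. For $t$ close to $1$, apply the theorem on $A_{t^2r}$ to the operator $tT$ and the function $\Phi(z/t)$. Letting $t\uparrow1$ gives

$$\|\Phi(T)\|\le\sqrt2\,\max_{z\in\overline{A_r}}\|\Phi(z)\| .$$

## References

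Numbered results refer to the arXiv versions.

[AMY] J. Agler, J. E. McCarthy and N. J. Young, *Calcular algebras*, arXiv:1906.11959.

[AEM] C.-G. Ambrozie, M. Engliš and V. Müller, *Operator tuples and analytic models over general domains in $\mathbb C^n$*, J. Operator Theory 47 (2002), 287–302.

[BY] G. Bello and D. Yakubovich, *An operator model in the annulus*, arXiv:2106.08757.

[MP] S. McCullough and J. E. Pascoe, *Geometric dilations and operator annuli*, arXiv:2202.08872.

[PT] M. Putinar and G. Tsikalas, *A general framework for universal bounds on the analytic functional calculus*, arXiv:2611.01503.

[T] G. Tsikalas, *A von Neumann type inequality for an annulus*, arXiv:2106.06013.
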